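\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Semi-Inclusive Energy Correlators near Threshold and Their Matching beyond Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semi-inclusive energy correlator in $e^+e^-$ annihilation when the identified hadron carries almost the full beam energy. At leading power in the Mellin variable $N$ and to all orders in $\alpha_s$, its ratio to the single-inclusive spectrum is given at every angle by one scaling function, which joins the known collinear and back-to-back regimes. Outside a cone of opening $N^{-1/2}$ around the recoil direction, this function reduces to an effective coupling, which we obtain analytically at three loops with full color dependence. The same coupling resums the threshold logarithms in the twist-two matching of quark and gluon fragmentation energy correlators and fixes all of them at N$^3$LO at leading power. For arbitrary momentum fraction, we also obtain the leading-$N_f$ part of the nonsinglet matching coefficient in closed form at every loop order.
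\end{abstract}

\maketitle

Energy correlators (ECs)~\cite{BBEL,review} become sensitive to fragmentation when one calorimeter is replaced by an identified hadron. At a small angle $\chi$ between the two, the measurement is described by fragmentation energy correlators (FECs)~\cite{LiuZhu}. For $e^+e^-$ annihilation, Ref.~\cite{Zhu} established separate factorization formulas for $\chi\to0$ and $\chi\to\pi$, resummed them, and matched the FECs onto fragmentation functions (FFs) at two loops. To our knowledge this remains the highest order available. The matching coefficients contain powers of $\ln(1-z)$, where $z$ is the momentum fraction. A recent application to quarkonia~\cite{Copeland} identifies the corresponding $z$-dependent scale at one loop, but keeps these logarithms at fixed order.

Much more is known without the calorimeter. The single-inclusive annihilation (SIA) spectrum has been computed at three loops~\cite{SIA3} and resummed at threshold~\cite{SIAres}, where parton evolution is governed by Wilson lines~\cite{KM}. The inclusive radiation from these lines defines soft-gluon effective couplings~\cite{CMW,CdFG}. References~\cite{Vladimirov,CdFG} showed that the $\cO(\e)$ terms of such quantities in $d=4-2\e$ dimensions give access to the next loop order, an idea that we adapt to the energy flow. An eikonal description of large energy weights has also been used in gravity~\cite{gravity}.

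We extend the results of Ref.~\cite{Zhu} in three ways. Near threshold we derive a factorization formula valid at all angles, Eq.~(\ref{eq:main}), and evaluate it through $\cO(\alpha_s^3)$ at fixed angle, Eq.~(\ref{eq:A3}). We determine the $z\to1$ form of the matching coefficients to all orders, with their three-loop logarithms, Eqs.~(\ref{eq:Cz}) and (\ref{eq:C3}). Finally, we compute one color structure of the matching to all orders for all $z$, Eq.~(\ref{eq:Cnf}). All-order statements are meant order by order in massless perturbation theory, and rely on the standard soft and collinear factorization of amplitudes~\cite{FS}.

\section{ECs with a leading hadron}

Consider $e^+e^-\to h+X$ at center-of-mass energy $Q$, with $x=2E_h/Q$. We use the moments
\begin{align}
\sigma^{\rm SIA}(N)=\int x^{N-1}\rd\sigma\,,\qquad
\sigma^{\rm EC}(N,\chi)=\int x^{N-1}\rd\sigma\sum_{i\in X}\frac{E_i}{E_h}\,\Theta(\chi-\chi_i)\,,
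\end{align}
where $\chi_i$ is the angle between particle $i$ and the hadron. At small angles, $\sigma^{\rm EC}$ is a convolution of SIA coefficient functions with FECs. The latter are matched onto FFs $d_j$ according to~\cite{Zhu}
\begin{align}
D^{\rm FEC}_{h/i}(z)=-d_i(z,\mu)+\sum_j\int_z^1\frac{\rd z'}{z'^2}\,d_j(z',\mu)\,
\cC_{ji}\Big(\frac z{z'},\ln\frac{q_T}{\mu}\Big)\,.
\end{align}
Here $q_T=E_a\sin\chi$, and $E_a$ is the energy of the fragmenting parton.

We expand all quantities in $a_s=\alpha_s/(4\pi)$, for example $\cC=\sum_\ell a_s^\ell\,\cC^{(\ell)}$. The coupling obeys $\rd a_s/\rd\ln\mu^2=\beta(a_s)=-\beta_0a_s^2-\beta_1a_s^3-\dots$, with $\beta_0=\frac{11}3C_A-\frac23N_f$. The diagonal splitting functions behave as $P_{ii}\to A(a_s)/(1-z)_+$, where the cusp anomalous dimension has coefficients
\begin{align}
A_1=4C_i\,,\qquad A_2=4C_i\Big[\Big(\frac{67}9-2\zeta_2\Big)C_A-\frac{10}9N_f\Big]\,,
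\end{align}
with $C_q=C_F$ and $C_g=C_A$. The coefficient $A_3$ is given in Ref.~\cite{MVV}. We write $\bar N=Ne^{\gamma_E}$, while for momentum fractions $\bar z=1-z$. The symbol $\simeq$ denotes equality at leading power in $1/N$ or $\bar z$.

Let $n=(1,\hat n_h)$ and $\bar n=(1,-\hat n_h)$, and define $k^+=\bar n\cdot k$, $k^-=n\cdot k$ and the rapidity $\eta=\ln\cot(\chi/2)$. Momentum conservation gives
\begin{align}
\label{eq:kin}
P_X^+=Q(1-x)\,,\qquad P_X^-=Q\,,\qquad \vec P_{X\perp}=0\,.
\end{align}
At large $N$ we therefore have $x^{N-1}\simeq e^{-\nu P_X^+}$ with $\nu=N/Q$, and the energy weight becomes
\begin{align}
\label{eq:weight}
\sum_i\frac{E_i}{E_h}\,\delta(\chi-\chi_i)\simeq\frac{f_\eta(X)}{N\sin\chi\cos^2(\chi/2)}\,,\qquad
f_\eta(X)=\sum_{i\in X}\nu k_i^+\,\delta(\eta-\eta_i)\,.
\end{align}

\section{Threshold Limit and the Scaling Function}

We first replace the hadron by a quark of momentum $p$. By Eq.~(\ref{eq:kin}), $X$ is a cluster of small invariant mass $Q\sqrt{1-x}$. Moreover, any sum $k$ of momenta in $X$ satisfies
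\begin{align}
\label{eq:eik}
k^2\le k^+k^-\le\frac{1-x}{x}\,2p\cdot k\,.
\end{align}
Emission from the observed quark is thus eikonal, uniformly in the angles. The amplitude factorizes into the quark form factor and a matrix element of $\Psi=Y_n^\dagger\psi$, where $Y_n$ is a Wilson line along $n$~\cite{FS}. Since this holds for each final state, the moment with any weight $f(X)$ is an $f$-independent hard factor times
\begin{align}
J[f]=\sum_X\delta(Q-P_X^-)\,\delta^{(d-2)}(\vec P_{X\perp})\,e^{-\nu P_X^+}f(X)\,
\langle0|\bar\Psi|X\rangle\,\slashed n\,\langle X|\Psi|0\rangle\,.
\end{align}
No soft subtraction is made in $J$. The hard factor cancels in the ratio $\cF\equiv J[f_\eta]/(2J[1])$.

A boost along the hadron acts as $(\nu,Q,\eta)\to(e^{-\lambda}\nu,e^{-\lambda}Q,\eta+\lambda)$ and leaves $\cF$ invariant. Hence $\cF$ depends only on the scale $Q/\nu=Q^2/N$ and on the dimensionless variable $Q\nu e^{2\eta}$.

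For $0<\chi<\pi$, the collinear poles of the partonic $\rd\sigma^{\rm EC}/\rd\chi$ are removed by the $\overline{\rm MS}$ factor $Z(N-1)$ of the FFs. The shift in $N$ is due to the weight $1/E_h$. The poles of $\sigma^{\rm SIA}$ are removed by $Z(N)$. These two factors agree at leading power, so $\cF$ is finite and also relates the renormalized quark coefficient functions. The gluon coefficient functions are suppressed by $1/N$.

To pass to hadrons, we make the usual assumptions that $d_q(N-1)\simeq d_q(N)$ and that the gluon FF does not dominate at large $N$. Equation~(\ref{eq:weight}) then gives
\begin{align}
\label{eq:main}
\frac{\rd\sigma^{\rm EC}(N,\chi)}{\rd\chi}\simeq\sigma^{\rm SIA}(N)\,
\frac{2\,\cF\big(\tau,a_s(Q/\sqrt{\bar N})\big)}{N\sin\chi\cos^2(\chi/2)}\,,\qquad
\tau=\bar N\cot^2\frac\chi2\,.
\end{align}
At leading twist, the hadron species enters only through the measurable spectrum $\sigma^{\rm SIA}$.

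We can check Eq.~(\ref{eq:main}) against the full $q\bar qg$ matrix element. Set $\varrho=\cos^2(\chi/2)$ and $t=\varrho/(1-x+x\varrho)$. Adding the gluon and antiquark contributions to the calorimeter gives
\begin{align}
\frac1{\sigma_0}\Big|\frac{\rd\hat\sigma^{\rm EC}_q}{\rd x\,\rd\varrho}\Big|
=\frac{2C_Fa_s\,t^2}{x\varrho^2(1-\varrho)}
\Big[x^2+(1-x+xt)^2+\frac{1-t}{t}\big(x^2+(1-xt)^2\big)\Big]\,,
\end{align}
where $\sigma_0$ is the Born cross section. The limit $x\to1$ is uniform in $t$. With $x=1-\omega/N$ it reproduces Eq.~(\ref{eq:main}), with
\begin{align}
\cF^{(1)}(\tau)=2C_F\int_0^\infty\rd\omega\,e^{-\omega}\,t\,(2-3t+3t^2)\,,\qquad
t=\frac{\tau}{\tau+e^{\gamma_E}\omega}\,.
\end{align}
For $\tau\to0$ this behaves as $-C_Fe^{-\gamma_E}\tau(4\ln\tau+3)$. It agrees with the large-$N$ limit of the singular term $a_s[-4C_F\ln\varrho-6C_F+P^{(0)}_{qq}(N)]/\varrho$ of the back-to-back formula, since $P^{(0)}_{qq}\simeq C_F(3-4\ln\bar N)$. For $\tau\to\infty$ it tends to $A_1$.

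\section{Soft Limit and the Energy-Flow Coupling}

Every fixed angle $\chi<\pi$, including the collinear region, corresponds to $\tau\gg1$ at large $N$. The Laplace factor then restricts the detected partons to
\begin{align}
(k^+,k^-,k_\perp)\lesssim\Big(\frac QN,\frac Q\tau,\kappa\Big)\,,\qquad
\kappa\equiv\frac{e^{-\eta-\gamma_E}}{\nu}=\frac Q{\bar N}\tan\frac\chi2\,,
\end{align}
and the energy weight suppresses much softer ones. These modes are soft relative to the recoiling jet, whose momenta scale as $(Q/N,Q,Q/\sqrt N)$. They couple to the jet through a Wilson line $Y_{\bar n}$ and drop out of the delta functions in $J$, while the Laplace factor splits into a product.

The jet modes do not reach the calorimeter and reproduce $J[1]$, because the soft factor without a calorimeter is scaleless and equals one. Up to powers of $1/\tau$, we obtain
\begin{align}
\label{eq:Adef}
\cF\to\cA(a_s(\kappa))\equiv\frac1{2d_R}\sum_X{\rm tr}\,
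\big|\langle X|T[Y_n^\dagger Y_{\bar n}]|0\rangle\big|^2\,e^{-\nu P_X^+}f_\eta(X)\,.
\end{align}
Here $d_R$ is the dimension of the color representation, which we keep general. Boost invariance leaves $\kappa$ as the only scale, so the running coupling resums all logarithms of $N$ and $\tan(\chi/2)$ in $\cF$.

The measurement $f_\eta$ is additive. It is generated by the derivative at $\lambda=0$ of the weight $e^{-\nu P_X^++\lambda f_\eta}$, for which non-Abelian exponentiation holds~\cite{webs}. Only a single web therefore contributes to Eq.~(\ref{eq:Adef}).

An $\ell$-loop web with total momentum $k$, rapidity $\eta_k$ and $m_T^2=k^+k^-$ is distributed as
\begin{align}
a_0^\ell\,(\mu^2/m_T^2)^{\ell\e}\,\rd\ln m_T^2\,\rd\eta_k\,\rd\Phi_\ell\,,\qquad
a_0=a_s(1-\beta_0a_s/\e+\dots)\,,
\end{align}
where $\rd\Phi_\ell$ describes its internal variables. A parton with fractions $v_i=k_i^+/k^+$ and $w_i=k_i^-/k^-$ has rapidity $\eta_i=\eta_k+\frac12\ln(v_i/w_i)$. Setting $\eta_i=\eta$ gives $m_T=e^{\gamma_E}\kappa\,\nu k^+\sqrt{v_i/w_i}$, and the integral over $\nu k^+$ yields
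\begin{align}
\label{eq:web}
\cA=\sum_\ell a_0^\ell\Big(\frac{\mu^2}{\kappa^2}\Big)^{\ell\e}M(\ell\e)\,g_\ell\,,\qquad
g_\ell=\int\rd\Phi_\ell\sum_iv_i^{1-\ell\e}w_i^{\ell\e}\,,
\end{align}
with $M(u)=e^{-2u\gamma_E}\Gamma(1-2u)=1+2\zeta_2u^2+\dots$.

As in the calculation of the Milan factor~\cite{Milan}, we separate an inclusive term, in which the sum over $i$ is replaced by one. This term is the coupling $\widetilde{\cA}_0$ of Ref.~\cite{CdFG}. Equations (18) and (28) of that reference give, in our normalization,
\begin{align}
\label{eq:g12}
g_1&=\frac{4C_ie^{\e\gamma_E}}{\Gamma(1-\e)}\,,\qquad
g_2=\frac{\beta_0}\e\,g_1+A_2+\e\,\big(2D-10\beta_0\zeta_2C_i-2\Delta\big)+\cO(\e^2)\,,\\
D&=C_i\Big[C_A\Big(\frac{808}{27}-28\zeta_3\Big)-\frac{112}{27}N_f\Big]\,.\nn
\end{align}
The noninclusive term, which remains to be computed, is
\begin{align}
\Delta=\int\rd\Phi_2\sum_iv_i\ln\frac{v_i}{w_i}\,.
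\end{align}
Its integrand vanishes for a single parton, and also in the soft and collinear limits of two partons. Thus $\Delta$ is a convergent double-real integral in four dimensions.

Put $v=v_1$, $w=w_1$ and $s=v\bar w+w\bar v$, and let $\phi$ be the relative azimuth. Then
\begin{align}
\xi\equiv\frac{k^2}{m_T^2}=s-2\sqrt{v\bar vw\bar w}\,\cos\phi\,.
\end{align}
In these variables the correlated double-soft emission~\cite{CG} reads
\begin{align}
\label{eq:dPhi}
\rd\Phi_2=C_i\,\rd v\,\rd w\,\frac{\rd\phi}{2\pi}
\bigg\{C_A\bigg[\frac{2(s-\xi)(2-s)}{\xi\,v\bar vw\bar w}+\frac{4(v-w)^2}{\xi^2}-\frac8\xi\bigg]
+4N_f\bigg[\frac1\xi-\frac{(v-w)^2}{\xi^2}\bigg]\bigg\}\,.
\end{align}
By symmetry under $v\leftrightarrow w$, the weight in $\Delta$ can be replaced by $\frac12(v-w)\Lambda$, where $\Lambda=\ln[v\bar w/(w\bar v)]$. The azimuthal averages of $1/\xi$ and $1/\xi^2$ are $1/|v-w|$ and $s/|v-w|^3$. Using also $2-s=1+v+\bar w-2v\bar w$, we find
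\begin{align}
\Delta=4C_i\int_0^1\rd v\int_0^v\rd w\,\Lambda
\bigg\{C_A\Big[\frac1{v\bar w}+\frac1v+\frac1{\bar w}+s-4\Big]+N_f(1-s)\bigg\}\,.
\end{align}

Since $\int_0^v\Lambda\,\rd w=-\ln\bar v$, the integrals of $\Lambda$ and $\Lambda/v$ are $1$ and $\zeta_2$. The symmetry $(v,w)\to(\bar w,\bar v)$ shows that $\Lambda/\bar w$ also gives $\zeta_2$, and permits the replacement $\Lambda\to2\ln(v/\bar v)$ in the other two terms. These become
\begin{align}
\int\frac{\Lambda}{v\bar w}=-2\int_0^1\frac{\rd v}v\ln\bar v\,\ln\frac v{\bar v}=2\zeta_3\,,\qquad
\int\Lambda\,s=\int_0^1\rd v\,(3v^2-2v^3)\ln\frac v{\bar v}=\frac7{12}\,.
\end{align}
The result is
\begin{align}
\label{eq:Delta}
\Delta=C_i\Big[C_A\Big(8\zeta_3+8\zeta_2-\frac{41}3\Big)+\frac53N_f\Big]\,.
\end{align}

Angularities provide an independent check. For angularity exponent $\alpha$, the $\alpha$-dependent part of the two-loop soft anomalous dimension~\cite{BRT,BHLT}, stripped of its factor $2/(1-\alpha)$, is $-2\int\rd\Phi_2\ln\sum_iv_i^{1-\alpha/2}w_i^{\alpha/2}$. Its slope at $\alpha=0$ must equal $\Delta$. A five-point difference of the entries in Table~1 of Ref.~\cite{BHLT} gives $9.11$ and $3.333$ for the coefficients of $C_FC_A$ and $C_FT_FN_f$. Equation~(\ref{eq:Delta}) gives $9.109$ and $10/3$.

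\section{Twist-Two Matching at Threshold}

We now relate $\cA$ to the matching coefficients, which will also give its three-loop value. The FEC operator contains a Wilson line along $\bar n$. For $z\to1$, Eq.~(\ref{eq:eik}) holds with $x$ replaced by $z$, so the observed parton becomes a second Wilson line, as for ordinary parton distributions~\cite{KM}. The bare partonic FEC is then the integral of Eq.~(\ref{eq:Adef}) over the rapidities inside the cone, with $\nu=N/(2E_a)$ and $\kappa=q_T/\bar N$. Including the contact term, its moments are
\begin{align}
\label{eq:K0}
\cC^{0}_{ii}(N)=1+\frac{K^0}N+\dots\,,\qquad
K^0=2\int_\eta^\infty\rd\eta'\,\cA
=-\sum_\ell a_0^\ell\Big(\frac{\mu^2}{\kappa^2}\Big)^{\ell\e}\frac{M(\ell\e)\,g_\ell}{\ell\e}\,.
\end{align}
The dots denote terms of order $1/N^2$ times logarithms. Off-diagonal entries require a soft quark and are of that order too.

The FEC has the ultraviolet renormalization of an FF, and its infrared poles are those of the FF at moment $N-1$~\cite{Zhu}. The distinction between $E_h$ and $E_a$ in the logarithm affects only the omitted terms. To this accuracy,
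\begin{align}
\cC(N)=Z^{-1}(N-1)\,\cC^0(N)\,Z(N)\,,\qquad \frac{\rd Z}{\rd\ln\mu^2}=ZP\,.
\end{align}
Consider the matrix $Z^{-1}(N-1)Z(N)$, which differs from unity by pure poles. We have $P_{ii}(N-1)-P_{ii}(N)=A/N+\dots$, and the off-diagonal entries of $P(N)$ are of order $1/N$. Its evolution equation therefore shows that it equals $1+U/N+\dots$, with $U$ diagonal and $\rd U/\rd\ln\mu^2=-A$.

Renormalization is thus additive: $\cC_{ii}=1+K/N+\dots$ with $K=K^0+U$. The finite function $K$ depends only on $\kappa/\mu$ and $a_s(\mu)$, and satisfies
\begin{align}
\frac{\rd K}{\rd\ln\mu^2}=-A(a_s(\mu))\,,\qquad
\frac{\partial K}{\partial\ln\kappa^2}=\cA(a_s(\kappa))\,.
\end{align}
Solving the first equation and substituting into the second gives, to all orders,
\begin{align}
\label{eq:identity}
K=\int_{\mu^2}^{\kappa^2}\frac{\rd\bar\mu^2}{\bar\mu^2}A(a_s(\bar\mu))+c(a_s(\kappa))\,,\qquad
\cA(a_s)=A(a_s)+\beta(a_s)\frac{\rd c}{\rd a_s}\,,
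\end{align}
where $c$ is the finite part of $K^0$ at $\mu=\kappa$. Because $\beta$ starts at $\cO(a_s^2)$, the $\ell$-loop constant determines $\cA$ at $\ell+1$ loops.

The moments of $\bar z^{-2u}$ are $M(u)\bar N^{2u}/N$ at leading power. Passing to $z$ space therefore amounts to omitting $M$ in Eq.~(\ref{eq:K0}) and replacing $\kappa$ by $\bar zq_T$. For $z<1$ we obtain
\begin{align}
\label{eq:Cz}
\cC_{ii}(z)\simeq\int_{\mu^2}^{\bar z^2q_T^2}\frac{\rd\bar\mu^2}{\bar\mu^2}A(a_s(\bar\mu))
+\hat c\big(a_s(\bar zq_T)\big)\,.
\end{align}
In particular, the $\ell$-loop coefficient contains at most $\ell$ powers of $\ln\bar z$ at leading power. Sudakov double logarithms are absent.

Equation~(\ref{eq:g12}) gives $c_1=\hat c_1=0$. At two loops, $c_2$ is the $\e^0$ term of $\beta_0M(\e)g_1/\e^2-M(2\e)g_2/(2\e)$, and $\hat c_2$ is the same term with $M=1$. Hence
\begin{align}
\label{eq:c2}
c_2&=\Delta-D-4\beta_0\zeta_2C_i
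=C_i\Big[C_A\Big(36\zeta_3-\frac{20}3\zeta_2-\frac{1177}{27}\Big)
+N_f\Big(\frac{157}{27}+\frac83\zeta_2\Big)\Big]\,,\nn\\
\hat c_2&=c_2+8\beta_0\zeta_2C_i\,.
\end{align}
It follows from Eq.~(\ref{eq:identity}) that $\cA_1=A_1$, $\cA_2=A_2$ and $\cA_3=A_3-2\beta_0c_2$. Explicitly,
\begin{align}
\label{eq:A3}
\cA_3=C_i\bigg[&C_A^2\Big(\frac{39124}{81}-\frac{632}9\zeta_2-\frac{704}3\zeta_3+88\zeta_4\Big)
+C_AN_f\Big(-\frac{10670}{81}-\frac{32}3\zeta_2+\frac{32}3\zeta_3\Big)\nn\\
&+C_FN_f\Big(-\frac{110}3+32\zeta_3\Big)+N_f^2\Big(\frac{580}{81}+\frac{32}9\zeta_2\Big)\bigg]\,.
\end{align}
For quarks and $N_f=5$,
\begin{align}
\cA=\frac{C_F\alpha_s}{\pi}\big(1+0.550\,\alpha_s-0.132\,\alpha_s^2+\dots\big)\,.
\end{align}
The cusp anomalous dimension alone would give $+0.284$ for the last coefficient.

Equations~(\ref{eq:main}), (\ref{eq:Adef}) and (\ref{eq:A3}) give the complete leading-power distribution through $\cO(\alpha_s^3)$ at every fixed angle $0<\chi<\pi$. This is two orders beyond its first nonzero term. With the three-loop SIA spectrum~\cite{SIA3}, they also give all its logarithms at $\cO(\alpha_s^4)$, where only the constant $\cA_4$ is missing.

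For the matching coefficients, expanding Eq.~(\ref{eq:Cz}) with $L_z=\ln(\bar z^2q_T^2/\mu^2)$ gives
\begin{align}
\label{eq:C3}
\cC^{(1)}_{ii}&\simeq A_1L_z\,,\qquad
\cC^{(2)}_{ii}\simeq-\frac12\beta_0A_1L_z^2+A_2L_z+\hat c_2\,,\nn\\
\cC^{(3)}_{ii}&\simeq\frac13\beta_0^2A_1L_z^3-\Big(\frac12\beta_1A_1+\beta_0A_2\Big)L_z^2
+\big(\cA_3-16\beta_0^2\zeta_2C_i\big)L_z+\hat c_3\,.
\end{align}
The three-loop logarithms survive at $\mu=q_T$, so they do not follow from the evolution equation of $\cC$ alone. With the three-loop $\beta$ function, Eq.~(\ref{eq:Cz}) fixes the towers $a_s^\ell L_z^{\ell}$, $a_s^\ell L_z^{\ell-1}$ and $a_s^\ell L_z^{\ell-2}$ for all $\ell$.

The scale-dependent terms of $\cC^{(1)}$ and $\cC^{(2)}$ agree with the $z\to1$ limit of Eq.~(44) of Ref.~\cite{Zhu}. The constant $\hat c_2$ is implicit in the two-loop result of that work. We derived it independently and have not compared it with the ancillary files.

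\section{Large-$N_f$ Limit and Matching at All Momentum Fractions}

The variables $v$, $w$ and $\xi$ remain useful away from threshold. The terms $a_s^\ell C_FN_f^{\ell-1}$ of the nonsinglet coefficient $\cC_{\rm NS}$ arise from one gluon dressed with quark loops. At this order $\partial\cC_{\rm NS}/\partial\ln q_T^2$ is finite and can be computed in four dimensions.

Define
\begin{align}
y=\frac{\bar z}z\,,\qquad r=\frac1{1+y\xi}\,,\qquad V=2v-1\,,\qquad W=2w-1\,.
\end{align}
For the splitting $q\to\bar q'_1q'_2q_3$, the invariants are $s_{12}=\xi m_T^2$, $s_{13}=wm_T^2/y$ and $s_{23}=\bar wm_T^2/y$. The triple-collinear splitting probability~\cite{CG}, multiplied by the energy weight $y$ of the pair, becomes
\begin{align}
\label{eq:Omega}
&a_s^2C_FN_f\,\Omega\;\rd z\,\rd\ln m_T^2\,\rd v\,\rd w\,\frac{\rd\phi}{2\pi}\,,\nn\\
&\Omega=\frac r\xi\Big[4+\frac{\bar z^2}z(1+V^2)\Big]-\frac{(V-rW)^2+(1-r)^2}{\xi^2}\,.
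\end{align}
At $z=1$ this reduces to the $N_f$ term of Eq.~(\ref{eq:dPhi}). Parton $i$ carries the share $v_i$ of the weight and lies at angle $\chi$ when $m_T^2=\bar z^2q_T^2v_i/w_i$.

We include the remaining quark loops by the dispersive method~\cite{dispersive}. With $b=-2N_f/3$, one substitutes
\begin{align}
-ba_s^2\to-a_s\frac{\sin\pi u}\pi\Big(\frac{e^{5/3}\mu^2}{k^2}\Big)^u\,,
\end{align}
integrates at $u<0$, expands in $u$, and replaces $u^\ell$ by $\ell!\,(ba_s)^\ell$. The continuation in $u$ accounts for the on-shell gluon. Let $[u^\ell]$ denote a Taylor coefficient and $\langle\dots\rangle$ the average over $v$, $w$ and $\phi$. At $\mu=q_T$ we have
\begin{align}
\label{eq:Bdef}
\frac{\partial\cC_{\rm NS}}{\partial\ln q_T^2}=\sum_{\ell\ge0}a_s^{\ell+1}b^\ell\,\ell!\,[u^\ell]B\,,\qquad
B=-3C_F\frac{\sin\pi u}\pi\,e^{5u/3}\bar z^{-2u}\big\langle\xi^{-u}v^{1-u}w^u\,\Omega\big\rangle\,.
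\end{align}
The average is evaluated in the Appendix, with the result
\begin{align}
\label{eq:B}
B(z,u)=\frac{C_F}2\,e^{5u/3}\,\bar z^{-2u}\,\frac{\Gamma(1-u)^2}{\Gamma(1-2u)}\,
\big(R_1F_1+u^2R_2F_2\big)\,,
\end{align}
where
\begin{align}
F_1&={}_2F_1(-u,1-u;1-2u;-y)\,,\qquad
F_2=\frac y{1-2u}\,{}_2F_1(1-u,1-u;2-2u;-y)\,,\nn\\
R_1&=\frac{4(1+u)}z-4u(2-u)+(4+4u-7u^2+4u^3-u^4)\,z\,,\nn\\
R_2&=\frac{2(4-u+u^2)}{\bar z}-2(1-u)(2-u)-(9-9u+5u^2-u^3)\,z\,.
\end{align}

At this order the evolution equation is $\rd\cC_{\rm NS}/\rd\ln\mu^2=-yP_{\rm NS}$. The leading-$N_f$ splitting function is known to all orders~\cite{Gracey}. It reads $yP_{\rm NS}=a_s\Pi(z,ba_s)$, with
\begin{align}
\Pi(z,u)=2C_F\,\frac{\Gamma(4+2u)}{6\,\Gamma(2+u)^2}\,\frac{\sin\pi u}{\pi u}\,z^u
\Big[2+(1+u)^2\frac{\bar z^2}z\Big]\,.
\end{align}
Therefore $\partial\cC_{\rm NS}/\partial\ln q_T^2=a_s\Pi-ba_s^2\,\partial\cC_{\rm NS}/\partial a_s$. Comparison with Eq.~(\ref{eq:Bdef}) gives the $\overline{\rm MS}$ coefficient at $\mu=q_T$, for every $\ell\ge1$ and $0<z<1$:
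\begin{align}
\label{eq:Cnf}
\cC^{(\ell)}_{\rm NS}(z)\Big|_{N_f^{\ell-1}}
=\frac1\ell\Big(-\frac{2N_f}3\Big)^{\ell-1}[u^\ell]\,\big\{\Pi(z,u)-\ell!\,B(z,u)\big\}\,.
\end{align}
For $\ell=1$ this returns the known one-loop coefficient $2C_F[2(1+z^2)\ln(z\bar z)+\bar z^2]/z$, which was not used as input. For $\ell=2$ and $z\to1$ it reproduces the $N_f$ term of $\hat c_2$. For $\ell=3$ it gives the complete $N_f^2$ term of the N$^3$LO nonsinglet matching, and in particular
\begin{align}
\hat c_3\big|_{N_f^2}=C_FN_f^2\Big(-\frac{10388}{729}+\frac{160}{27}\zeta_2+\frac{160}{27}\zeta_3\Big)\,.
\end{align}

The threshold limit provides two further checks. Taking $z\to1$ in Eq.~(\ref{eq:B}) and forming moments gives the generating function of the leading-$N_f$ terms of $\cA$,
\begin{align}
B_\cA(u)=C_F\,e^{(5/3-2\gamma_E)u}\,\Gamma(2-u)^2\,\frac{8-3u^2+2u^3}{2(1-2u)}\,.
\end{align}
First, $2b^2[u^2]B_\cA=C_FN_f^2(580/81+32\zeta_2/9)$. This confirms the last term of Eq.~(\ref{eq:A3}) by a direct three-loop calculation that uses neither $A_3$ nor Eq.~(\ref{eq:identity}). Second, the residue at $u=1/2$ is $15\pi^2/128$ times that of the inclusive approximation $4C_Fe^{5u/3}M(u)\sin(\pi u)/(\pi u)$. This ratio is the known large-$N_f$ Milan factor~\cite{Caola}. The pole signals a correction of order $\Lambda_{\rm QCD}/\kappa$, so the perturbative prediction requires $Q\tan(\chi/2)\gg\bar N\Lambda_{\rm QCD}$.

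\section{Summary and Outlook}

Near threshold, the semi-inclusive energy correlator is the SIA spectrum times a hadron-independent function of the angle. At fixed angle this function is set by the energy flow of two Wilson lines, which we obtained at three loops. The same quantity resums the threshold logarithms of the FEC matching and fixes them at N$^3$LO for quarks and gluons. For the nonsinglet coefficient at leading $N_f$, we found the full $z$ dependence at all loop orders.

We have not obtained the complete N$^3$LO matching. Even at threshold, the constant $\hat c_3$ is known only at order $N_f^2$. By Eq.~(\ref{eq:identity}), its remaining color structures would give the distribution at four loops. The scaling function for $\tau\sim1$ has been computed here only at one loop. Since the hard factor cancels in Eq.~(\ref{eq:main}) and Wilson lines are blind to spin, $Z$-boson exchange and polarized FECs are natural next applications.

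\appendix
\section{Angular average}

In the rest frame of the pair, $\xi$, $v$ and $w$ equal $(1-\cos\theta)/2$ for the three angles between $n$, $\bar n$ and $k_1$. The measure $\langle\dots\rangle$ is uniform in these three directions. We can thus use the triple integral on the sphere~\cite{triple},
\begin{align}
\label{eq:triple}
\langle\xi^\alpha v^\beta w^\gamma\rangle
=\frac{\Gamma(1+\alpha)\Gamma(1+\beta)\Gamma(1+\gamma)\Gamma(2+\alpha+\beta+\gamma)}
{\Gamma(2+\alpha+\beta)\Gamma(2+\beta+\gamma)\Gamma(2+\alpha+\gamma)}\,.
\end{align}
The average in Eq.~(\ref{eq:Bdef}) converges for $-1<u<0$. We evaluate it term by term, continuing analytically in the exponent of $\xi$. For $y<1$,
\begin{align}
\Omega=-\frac{1+V^2}{\xi^2}+\sum_{m\ge0}(-y)^m\Big\{\xi^{m-2}\big[2(1+VW)-(m+1)(1+W^2)\big]
+\xi^{m-1}\Big[4+\frac{\bar z^2}z(1+V^2)\Big]\Big\}\,.
\end{align}
The first term does not contribute, because it has $2+\alpha+\gamma=0$. Put $p=m-u$ and define
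\begin{align}
\mathsf S[\varphi]=\sum_{m\ge0}\frac{\Gamma(m-u)^2(-y)^m}{\Gamma(m+1-2u)\,m!}\,\varphi(p)\,,\qquad
G_j=\sum_{m\ge0}\frac{\Gamma(m-u)\Gamma(m+1+j-u)(-y)^m}{\Gamma(m+1+j-2u)\,m!}\,.
\end{align}
Equation~(\ref{eq:triple}) and partial fractions in $p$ give
\begin{align}
\big\langle\xi^{-u}v^{1-u}w^u\,\Omega\big\rangle
&=\frac16\,\Gamma(2-u)\Gamma(1+u)\Big(S_1+\frac{\bar z^2}zS_2\Big)\,,\nn\\
S_1&=\mathsf S\Big[-(4-u+u^2)p^2+2(1-u)(4+u)p+2u(1-u^2)\nn\\
&\qquad\quad-\frac{4u(1+u)}{p-1}-\frac{2u(1-u^2)(3-u)}{p+1-u}\Big]\,,\nn\\
S_2&=6G_1-4(2-u)G_2+(2-u)(3-u)G_3\,.
\end{align}

All these sums reduce to $E_0=\mathsf S[1]$ and $E_1=\mathsf S[p]$. We abbreviate $E_+=E_1+uE_0$. Shifting $m$ by one shows that $\mathsf S[(p^2-u^2)\varphi(p)]=-y\,\mathsf S[p^2\varphi(p+1)]$. The choices $\varphi=1$, $1/(p-1)$ and $1/(p-u)$ give
\begin{align}
\mathsf S[p^2]=u^2zE_0\,,\qquad
\mathsf S\Big[\frac{1-u^2}{p-1}\Big]=-E_0-\frac{E_1}z\,,\qquad
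\mathsf S\Big[\frac{(1-u)^2}{p+1-u}\Big]=E_0-\frac{E_+}{\bar z}\,.
\end{align}
Next, $G_j=\int_0^1\rd t\,t^{j-u}(1-t)^{-1-u}(1+yt)^u$. Integration by parts gives
\begin{align}
y(j+2-u)G_{j+2}=(j+1-u)G_j+\big[(j+2)y-(j+1-2u)\big]G_{j+1}\,,
\end{align}
with initial values $G_{-1}=E_1-uE_0$ and $G_0=E_1$. Three iterations yield
\begin{align}
(1-u)S_2=\Big[4-\frac{2u^2(1-u)}{y^2}\Big]E_1
+\frac uy\Big[4+\frac{(1-u)^2}y+\frac{2(1-u)(1-2u)}{y^2}\Big]E_+\,.
\end{align}
Collecting terms, we find $(1-u)(S_1+\bar z^2S_2/z)=R_1E_1+uR_2E_+$. The defining series show that
\begin{align}
-uE_1=\frac{\Gamma(1-u)^2}{\Gamma(1-2u)}\,F_1\,,\qquad
-E_+=\frac{\Gamma(1-u)^2}{\Gamma(1-2u)}\,F_2\,.
\end{align}
This proves Eq.~(\ref{eq:B}) for $y<1$, and analyticity extends it to all $y>0$. At three loops, Eq.~(\ref{eq:Cnf}) requires only
\begin{align}
F_1&=1-u\ln z-u^2\,{\rm Li}_2(-y)
-u^3\big[2\,{\rm Li}_3(-y)-2S_{1,2}(-y)+\ln z\,{\rm Li}_2(-y)\big]+\cO(u^4)\,,\nn\\
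F_2&=-\ln z-2u\,{\rm Li}_2(-y)+\cO(u^2)\,,
\end{align}
where $S_{1,2}$ is the Nielsen polylogarithm.

\end{document}
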